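\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Tri{Tri}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Haff}{\mathcal H_c(n)}
\newcommand{\Hf}{\mathcal H^f_c(n)}
\newcommand{\Hg}{\mathfrak H^g_c(n)}
\newcommand{\Pn}{\mathscr P^{\bullet,m}_n}
\newcommand{\la}{{\underline\lambda}}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\uQ}{\underline Q}
\newcommand{\mt}{\mathfrak t}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mr}{\mathfrak u}
\newcommand{\mv}{\mathfrak v}
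\newcommand{\mw}{\mathfrak w}
\newcommand{\tq}{\mathtt q}
\newcommand{\tb}{\mathtt b}
\newcommand{\tc}{\mathtt c}
\newcommand{\rS}{{\rm S}}
\newcommand{\rT}{{\rm T}}
\newcommand{\rU}{{\rm U}}
\newcommand{\rV}{{\rm V}}

\begin{document}

\title[Seminormal bases from the defining relations]{Seminormal bases of cyclotomic Hecke-Clifford algebras from the defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Li and Shi on the simple modules, primitive idempotents and seminormal bases of cyclotomic Hecke-Clifford superalgebras with separate parameters. Working inside the algebra, we find a spanning set that multiplies like matrix units, and a count shows that it is a basis. Semisimplicity and the simple modules, from which the earlier proof starts, are obtained as consequences.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
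\tableofcontents

\section{Introduction}

Let $n\ge1$ and let $\mathfrak S_n$ be the symmetric group. Its projective representations, first studied by Schur \cite{Sch}, can be described by means of the Sergeev algebra. Nazarov \cite{Na} and Jones and Nazarov \cite{JN} constructed the simple modules of this algebra and of its $q$-analogue, using affine versions of both. Brundan and Kleshchev \cite{BK} introduced the cyclotomic quotients $\Hf$ of the affine Hecke-Clifford algebra.

For separate parameters, Shi and Wan \cite{SW} constructed the simple modules of $\Hf$ and proved that it is semisimple. Li and Shi \cite{LS1} then found bases of these modules, primitive idempotents and seminormal bases, verifying each identity by its action on the modules of \cite{SW}. Their results are used in \cite{LS2,Sh}. In level one, the idempotents are also treated by Kashuba, Molev and Serganova \cite{KMS} and by Jing, Kashuba, Liu, Molev and Zhang \cite{JKLMZ}, again by acting on explicitly constructed modules. The purpose of this paper is to prove the three main theorems of \cite{LS1} directly, with no modules given in advance.

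Throughout, $\K$ is an algebraically closed field with $\operatorname{char}\K\ne2$. The polynomial $f$ depends on a type $\bullet\in\{\mathsf0,\mathsf s,\mathsf{ss}\}$ and on parameters $\uQ=(Q_1,\dots,Q_m)$. The set $\Pn$ consists of the tuples of zero, one or two strict partitions and $m$ ordinary partitions, of total size $n$. The hypothesis $P^{(\bullet)}_n(q^2,\uQ)\neq0$ is the separate condition \eqref{S}. The remaining notation agrees with \cite{LS1} and is defined in Sections \ref{prelim} and \ref{main}. The first theorem describes the simple modules.

\begin{thm}\label{main1}
Suppose $P^{(\bullet)}_n(q^2,\uQ)\neq0$. Up to isomorphism and parity shift, the simple $\Hf$-supermodules are indexed by $\Pn$. The module $\mathbb D(\la)$ has a basis
\[
\{C^\beta C^\alpha v_\mt\mid(\mt,\alpha,\beta)\in\Tri(\la)\},
\]
on which the generators act by \eqref{Xact}, \eqref{Cact} and \eqref{Tact}.
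\end{thm}

The second theorem concerns the explicit elements $F_\rT$ of \eqref{FT}.

\begin{thm}\label{main2}
Suppose $P^{(\bullet)}_n(q^2,\uQ)\neq0$.

(a) The elements $F_\rT$, for $\rT\in\Tri_{\bar0}(\la)$ and $\la\in\Pn$, are pairwise orthogonal super primitive idempotents with sum $1$.

(b) The algebra $\Hf$ is semisimple, and its blocks are the ideals $B_\la=\bigoplus_{\rT\in\Tri_{\bar0}(\la)}\Hf F_\rT$. In particular, the simple supermodules $\Hf F_\rS$ and $\Hf F_\rT$ lie in one block exactly when $\rS$ and $\rT$ have the same shape.
\end{thm}

The third theorem gives the seminormal bases, defined in \eqref{fw} and \eqref{f}. Let $d_\la\in\{0,1\}$ be the parity of the number of nonzero parts in the strict components of $\la$. The indices $a,b$ range over $\Z_2$ if $d_\la=1$, and equal $\bar0$ if $d_\la=0$. The sign $\sigma_\rT$ of \eqref{sigma} is $1$ if $d_\la=0$.

\begin{thm}\label{main3}
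Suppose $P^{(\bullet)}_n(q^2,\uQ)\neq0$, and fix $\la\in\Pn$ and $\mw\in\Std(\la)$. Each of the families $\{f^\mw_{\rS,\rT_a}\}$ and $\{f_{\rS,\rT_a}\}$, with $\rS,\rT\in\Tri_{\bar0}(\la)$, is a basis of $B_\la$. If $\ms,\mt$ are the tableaux of $\rS,\rT$, then
\[
f_{\rS,\rT_a}=\frac{\tc_{\ms,\mt}}{\tc_{\ms,\mw}\tc_{\mw,\mt}}\,f^\mw_{\rS,\rT_a}\in F_\rS\Hf F_\rT,
\]
and for all $\rU,\rV\in\Tri_{\bar0}(\la)$,
\[
f^\mw_{\rS,\rT_a}\,f^\mw_{\rU,\rV_b}=\delta_{\rT,\rU}\,\sigma_\rT\,(\tc_{\mt,\mw})^2\,f^\mw_{\rS,\rV_{a+b}}.
\]
\end{thm}

The proof has two parts. First, an induction gives an explicit polynomial with simple roots that kills $X_{k+1}$ on each joint eigenspace of $X_1,\dots,X_k$. Second, the intertwining elements then give a spanning set of $\Hf$ that multiplies like matrix units. It has $\dim\Hf$ members, so it is a basis, and all three theorems can be read off from it. We never check defining relations on a module, and we use no representation theory of Clifford algebras. We quote only the basis theorems of \cite{BK}, the relations among intertwining elements from \cite{JN}, and two classical formulas for sums of squares of numbers of tableaux. None of these involves the separate condition.

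Several of the ideas have a history. Finding the spectrum from relations on two and three strands is the method of Okounkov and Vershik \cite{OV}, carried over to the projective setting in \cite{VS,Wa}. Related arguments for semisimple quiver Hecke algebras are in \cite{Ma2,Sp}. Our identity \eqref{three} is a form of the deformed braid relation of \cite{KKT}. Building matrix units from intertwining elements goes back to \cite{Ma1}, and the count \eqref{count} is the one used in \cite{SW}. The elements $F_\rT$, $\Phi_{\ms,\mt}$ and $f_{\rS,\rT_a}$ are those of \cite{LS1}. The contribution here is the uniform induction of Section \ref{eigen}, and the order of argument that it makes possible.

Section \ref{prelim} recalls the algebras and derives the combinatorial consequences of the separate condition. Section \ref{eigen} contains the induction. In Section \ref{main} we construct the matrix units and prove Theorems \ref{main1}--\ref{main3}. Section \ref{degenerate} lists the changes needed for cyclotomic Sergeev algebras.

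\section{Preliminary}\label{prelim}

\subsection{Conventions on superalgebras}
An even idempotent is \emph{super primitive} if it is nonzero and is not a sum of two nonzero orthogonal even idempotents. Blocks are the indecomposable summands of a superalgebra among its graded two-sided ideals. We fix a square root $\sqrt x$ of each $x\in\K$, and put $[n]=\{1,\dots,n\}$. For $\beta\in\Z_2^n$ we write $\nu_\beta(k)=(-1)^{\beta_k}$, $|\beta|=\sum_k\beta_k$ and $|\beta|_{<i}=\sum_{k<i}\beta_k$, and likewise $|\beta|_{\le i}$ and $|\beta|_{>i}$. The standard basis vectors of $\Z_2^n$ are $e_1,\dots,e_n$.

\subsection{Affine and cyclotomic Hecke-Clifford algebras}
Fix $q\in\K^*$ with $q^2\ne\pm1$, and put $\epsilon=q-q^{-1}$. The superalgebra $\Haff$ has even generators $T_1,\dots,T_{n-1},X_1^{\pm1},\dots,X_n^{\pm1}$ and odd generators $C_1,\dots,C_n$. The $T_i$ satisfy the braid relations, the $X_i$ commute, and
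\begin{gather*}
T_i^2=\epsilon T_i+1,\qquad C_i^2=1,\qquad X_iC_i=C_iX_i^{-1},\\
T_iC_i=C_{i+1}T_i,\qquad (T_i+\epsilon C_iC_{i+1})X_iT_i=X_{i+1},\\
C_iC_j=-C_jC_i,\quad X_iC_j=C_jX_i\qquad(j\ne i),\\
T_iC_j=C_jT_i,\quad T_iX_j=X_jT_i\qquad(j\ne i,i+1).
\end{gather*}
These give $T_iC_iC_{i+1}=-C_iC_{i+1}T_i+\epsilon(1+C_iC_{i+1})$, and hence
\begin{equation}\label{TX}
T_iX_{i+1}=X_iT_i+\epsilon(1-C_iC_{i+1})X_{i+1}.
\end{equation}
Put $C^\beta=C_1^{\beta_1}\cdots C_n^{\beta_n}$. By \cite[Theorem 2.2]{BK}, the elements $C^\beta T_w$ form a basis of $\Haff$ as a left $\K[X_1^{\pm1},\dots,X_n^{\pm1}]$-module. There is an anti-involution fixing every $X_i$ \cite[(2.32)]{BK}, so nonzero Laurent polynomials in the $X_i$ can be cancelled on either side.

For $u\in\K^*$ put
\[
\tq(u)=2\,\frac{qu+(qu)^{-1}}{q+q^{-1}},\qquad \tb_\pm(u)=\frac{\tq(u)}2\pm\sqrt{\frac{\tq(u)^2}4-1}.
\]
Thus $\tb_\pm(u)$ are the mutually inverse roots of $X+X^{-1}-\tq(u)$. Fix $\uQ\in(\K^*)^m$. Let $f(X)$ be $\prod_{l=1}^m(X+X^{-1}-\tq(Q_l))$ multiplied by $1$, $X-1$ or $(X-1)(X+1)$, according as $\bullet=\mathsf0,\mathsf s$ or $\mathsf{ss}$. The level is $r=2m$, $2m+1$ or $2m+2$ respectively, and we assume $r\geq1$. The algebra $\Hf$ is the quotient of $\Haff$ by the two-sided ideal generated by $f(X_1)$. For all values of the parameters, \cite[Theorem 3.6]{BK} gives
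\begin{equation}\label{dim}
\dim\Hf=2^nr^nn!.
\end{equation}

\subsection{Intertwining elements}
Let $\mathcal A_n\subseteq\Haff$ be generated by the $X_i^{\pm1}$ and the $C_i$. The group $\mathfrak S_n$ acts on it by permuting subscripts, and the elements $Y_i=X_i+X_i^{-1}$ are central in it. Define
\begin{gather*}
D_{i,j}=X_j-X_i^{-1}+C_iC_j(X_i-X_j),\qquad
\Theta_i=T_i(Y_i-Y_{i+1})+\epsilon D_{i,i+1},\\
N(y,z)=(y-z)^2-\epsilon^2(yz-4)=y^2+z^2-(q^2+q^{-2})yz+4\epsilon^2.
\end{gather*}
The $\Theta_i$ are the intertwining elements of Jones and Nazarov with denominators cleared. By \cite[Proposition 3.1]{JN} and \cite[(4.11)--(4.15)]{BK}, they satisfy the braid relations and
\begin{equation}\label{theta}
\Theta_ih=s_i(h)\Theta_i\quad(h\in\mathcal A_n),\qquad \Theta_i^2=-N(Y_i,Y_{i+1}).
\end{equation}
(In \cite{BK} these are stated for $\Theta_i(Y_i-Y_{i+1})$, and the extra factors cancel.) In particular $\Theta_w$ is defined for $w\in\mathfrak S_n$. Comparing coefficients of $z$ shows that
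\begin{equation}\label{factor}
N(\tq(u),z)=(z-\tq(q^2u))(z-\tq(q^{-2}u)).
\end{equation}
For $x,y\in\K^*$ with $y\neq x^{\pm1}$, put
\[
\Phi_i(x,y)=T_i+\frac{\epsilon}{x^{-1}y-1}-\frac{\epsilon}{xy-1}C_iC_{i+1}.
\]
If a vector $w$ satisfies $X_iw=x^{-1}w$ and $X_{i+1}w=y^{-1}w$, then $D_{i,i+1}w=(y^{-1}-x)w+(x^{-1}-y^{-1})C_iC_{i+1}w$. Therefore
\begin{equation}\label{eval}
\Theta_iw=(x+x^{-1}-y-y^{-1})\,\Phi_i(x,y)w.
\end{equation}

\begin{lem}
For $1<k<n$ we have
\begin{equation}\label{three}
\Theta_{k-1}T_k\Theta_{k-1}-\Theta_kT_{k-1}\Theta_k
=\epsilon D_{k-1,k+1}\bigl(Y_{k-1}+Y_{k+1}-(q^2+q^{-2})Y_k\bigr).
\end{equation}
\end{lem}

\begin{proof}
Take $k=2$ to simplify notation. Expanding the middle factors and using \eqref{theta},
\begin{align*}
\Theta_1\Theta_2\Theta_1&=\Theta_1T_2\Theta_1(Y_1-Y_3)-\epsilon D_{1,3}N(Y_1,Y_2),\\
\Theta_2\Theta_1\Theta_2&=\Theta_2T_1\Theta_2(Y_1-Y_3)-\epsilon D_{1,3}N(Y_3,Y_2).
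\end{align*}
The left sides are equal. Subtract, and cancel $Y_1-Y_3$ in $\Haff$.
\end{proof}

\subsection{Combinatorics}
There are $m$ \emph{ordinary} components, labelled $1,\dots,m$. They are preceded by a \emph{strict} component $0$ if $\bullet=\mathsf s$, and by strict components $0_-,0_+$ if $\bullet=\mathsf{ss}$. Put $Q_0=Q_{0_+}=1$ and $Q_{0_-}=-1$. A \emph{box} is a triple $(i,j,l)$ with $i,j\ge1$, where $j\ge i$ if $l$ is strict. It is \emph{diagonal} if $l$ is strict and $i=j$. A \emph{shape} consists of a Young diagram in each ordinary component and a shifted Young diagram in each strict component. The shapes with $n$ boxes form the set $\Pn$. A box is \emph{addable} or \emph{removable} if adding or removing it gives a shape.

The \emph{residue} of $A=(i,j,l)$ is $\res A=Q_lq^{2(j-i)}$, and its \emph{value} is $\tq_A=\tq(\res A)$. We also put $\tq_A^\pm=\tq(q^{\pm2}\res A)$. These are the roots of $N(\tq_A,z)$, by \eqref{factor}. Define
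\[
p_A(X)=\begin{cases}X-Q_l&\text{if $A$ is diagonal},\\ X+X^{-1}-\tq_A&\text{otherwise},\end{cases}
\qquad g_\la=\prod_{A\text{ addable to }\la}p_A .
\]
In both cases $p_A$ divides $X+X^{-1}-\tq_A$, and its roots are $\tb_\pm(\res A)$. Note that $g_\emptyset=f$.

A standard tableau $\mt\in\Std(\la)$ is a bijection $\la\to[\,|\la|\,]$ that increases along rows and columns. The tableau $\mt^\la$ is filled row by row, starting in the first component. If $\mt(A)=k$, we write $\tq_{\mt,k}=\tq_A$ and $\tb_{\mt,k}=\tb_-(\res A)$. The \emph{$\tq$-sequence} of $\mt$ is $\tq(\mt)=(\tq_{\mt,1},\tq_{\mt,2},\dots)$. For $\ms,\mt\in\Std(\la)$, let $d(\ms,\mt)$ be the permutation with $\ms=d(\ms,\mt)\mt$, and put
\[
\Inv(\ms,\mt)=\{(A,B)\mid \mt(A)<\mt(B),\ \ms(A)>\ms(B)\}.
\]

\begin{lem}\label{path}
Let $d(\ms,\mt)=s_{k_p}\cdots s_{k_1}$ be reduced, and put $\mt_j=s_{k_j}\cdots s_{k_1}\mt$. Then every $\mt_j$ is standard. The pairs of boxes containing $k_j,k_j+1$ in $\mt_{j-1}$, for $1\le j\le p$, list $\Inv(\ms,\mt)$ without repetition.
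\end{lem}

\begin{proof}
Each step reverses the order of the entries in exactly one pair of boxes, and $p=|\Inv(\ms,\mt)|$. So each pair in $\Inv(\ms,\mt)$ is reversed once, and no other pair is ever reversed. No pair in $\Inv(\ms,\mt)$ lies in one row or one column.
\end{proof}

The next lemma records how the addable boxes change when a box is added.

\begin{lem}\label{corner}
Let $B=(i,j,l)$ be addable to $\umu$, and let $\la=\umu\cup\{B\}$. Put
\begin{align*}
A^+&=(i,j+1,l),& R^+&=(i-1,j,l),\\ A^-&=(i+1,j,l),& R^-&=(i,j-1,l).
\end{align*}
When $A^\pm$ or $R^\pm$ is a box, its value is $\tq_B^\pm$. The addable boxes of $\la$ are those of $\umu$ other than $B$, together with possibly $A^+$ and $A^-$. For each sign, one of the following holds.
\begin{enumerate}
\item[(a)] $A^\pm$ is addable to $\la$ and is not diagonal.
\item[(b)] $A^\pm$ is not addable to $\la$, while $R^\pm$ is removable from $\umu$ and is not diagonal.
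\item[(c)] The sign is $-$, $A^-$ is addable to $\la$, $R^-$ is removable from $\umu$, and both are diagonal.
\item[(d)] The sign is $-$, $B$ is diagonal, $A^-$ is not a box, and $\tq_B^-=\tq_B$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions follow from the definitions. For the sign $-$ and strict $l$, we have (d) if $j=i$ and (c) if $j=i+1$. In all other cases consider the fourth corner of the $2\times2$ square containing $B,A^\pm,R^\pm$. If it is a box outside $\umu$, then (b) holds. Otherwise (a) holds.
\end{proof}

\subsection{Separate condition}
The polynomial $P_n^{(\bullet)}(q^2,\uQ)$ of \cite{SW} is nonzero if and only if
\begin{equation}\label{S}
\tq_{\mt,k}\ne\tq_{\mt,k+1}\quad\text{for all standard $\mt$ with $n+1$ boxes and all $k\in[n]$};
\end{equation}
see \cite[Proposition 3.11]{SW}. As in \cite{LS1}, the polynomial enters only through \eqref{S}, which may be taken as the hypothesis. Standard tableaux can always be extended, so \eqref{S} also applies to tableaux with fewer boxes.

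\begin{lem}\label{sep}
Assume \eqref{S}. Let $\umu$ be a shape with $|\umu|<n$, and let $\mt$ be a standard tableau with at most $n$ boxes.
\begin{enumerate}
\item The addable and removable boxes of $\umu$ have pairwise distinct values. Hence $\mt$ is determined by $\tq(\mt)$.
\item If $A$ is addable to $\umu$ and not diagonal, then $\tq_A\ne\pm2$. Hence $g_\umu$ has simple roots.
\item If $s_i\mt$ is standard, then $N(\tq_{\mt,i},\tq_{\mt,i+1})\ne0$.
\item If $s_i\mt$ is not standard, then $s_i\tq(\mt)$ is not the $\tq$-sequence of a standard tableau.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any two such boxes carry consecutive entries in some standard tableau with at most $n+1$ boxes.

(2) Since $N(y,y)=\epsilon^2(4-y^2)$, it suffices to show that $\tq_A\ne\tq_A^\pm$. Let $A=(i,j,l)$. Then $|j-i|\le n-1$, and $j-i\ge1$ if $l$ is strict. So $\tq_A$ and $\tq_A^\pm$ are the values of consecutive boxes in the one-row or the one-column tableau with $n+1$ boxes in component $l$.

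For (3) and (4), let $A,B$ be the boxes containing $i,i+1$, and take $\umu$ to be the shape formed by the entries less than $i$. Then $s_i\mt$ is standard exactly when $B$ is addable to $\umu$.

(3) The box $A$ is addable to both $\umu$ and $\umu\cup\{B\}$. By Lemma \ref{corner}, $\tq_B^\pm$ is the value of an addable box $A^\pm\ne A$ of $\umu\cup\{B\}$, or of a removable box of $\umu$, or of $B$. Now (1) gives $\tq_A\ne\tq_B^\pm$.

(4) Suppose that $\tq(\ms)=s_i\tq(\mt)$ with $\ms$ standard. By (1), $\ms$ agrees with $\mt$ below $i$. So $A'=\ms^{-1}(i)$ is addable to $\umu$, and its value is $\tq_B\ne\tq_A$. Then $A'$ and $B$ are addable boxes of $\umu\cup\{A\}$ with the same value. Hence $B=A'$ is addable to $\umu$, a contradiction.
\end{proof}

\section{Eigenvalues of $X_1,\dots,X_n$}\label{eigen}

{\bf In this section and the next we assume \eqref{S}.} Let $M$ be the left regular module of $\Hf$. For a standard tableau $\mt$ with $k\le n$ boxes, put
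\[
M_\mt=\{v\in M\mid p_{\mt^{-1}(j)}(X_j)v=0\text{ for }1\le j\le k\}.
\]
On $M_\mt$, each $X_j$ with $j\le k$ is diagonalizable by Lemma \ref{sep}(2), and $Y_j$ acts as $\tq_{\mt,j}$. Consider the following statements.
\begin{enumerate}
\item[$({\rm I}_k)$] $M=\bigoplus_\mt M_\mt$, summed over the standard tableaux with $k$ boxes.
\item[$({\rm II}_k)$] $g_\la(X_{k+1})M_\mt=0$ whenever $|\la|=k$ and $\mt\in\Std(\la)$.
\end{enumerate}

\begin{lem}\label{move}
Assume $({\rm I}_k)$. Let $\mt$ be standard with $k$ boxes, and let $i<k$. If $s_i\mt$ is standard, then $\Theta_i$ maps $M_\mt$ bijectively onto $M_{s_i\mt}$. Otherwise $\Theta_iM_\mt=0$.
\end{lem}

\begin{proof}
By $({\rm I}_k)$ and Lemma \ref{sep}(1), the $M_\mt$ are the joint eigenspaces of $Y_1,\dots,Y_k$. Now use \eqref{theta} and Lemma \ref{sep}(3),(4).
\end{proof}

\begin{prop}\label{spectrum}
$({\rm I}_k)$ holds for $0\le k\le n$, and $({\rm II}_k)$ holds for $0\le k<n$.
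\end{prop}

\begin{proof}
$({\rm I}_0)$ is trivial, and $({\rm II}_0)$ is the relation $f(X_1)=0$. The factors $p_A$ of $g_\la$ are coprime by Lemma \ref{sep}(1), so $({\rm I}_k)$ and $({\rm II}_k)$ imply $({\rm I}_{k+1})$. It remains to deduce $({\rm II}_k)$ from $({\rm I}_k)$ and $({\rm II}_{k-1})$, for $1\le k<n$.

Let $\mt\in\Std(\la)$ have $k$ in the box $B$. Remove $B$ to obtain a tableau $\mr$ of shape $\umu$, and use the notation of Lemma \ref{corner}. The space $M_\mr\supseteq M_\mt$ is stable under $T_k$ and $\Theta_k$, and $X_k$ is diagonalizable on it by $({\rm II}_{k-1})$. Put
\[
X=X_{k+1},\qquad \ell_\pm=Y_{k+1}-\tq_B^\pm,\qquad h=g_\umu/p_B,\qquad W=h(X)M_\mt .
\]
Let $p_\pm=p_{A^\pm}$ if $A^\pm$ is addable to $\la$, and $p_\pm=1$ otherwise. Then $g_\la=hp_+p_-$. So we must show that $p_+p_-$ lies in the annihilator $J\subseteq\K[X^{\pm1}]$ of $W$.

The $\Theta_i$ with $i<k$ commute with $X$. By Lemmas \ref{path} and \ref{move}, $J$ is therefore unchanged if we replace $\mr$ by another element of $\Std(\umu)$.

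\smallskip
\emph{Step 1: $Y_{k+1}-\tq_B$ is injective on $M_\mt$.}
Otherwise its kernel contains a common eigenvector $v\neq0$ of $X_k$ and $X$, with eigenvalues $x$ and $x^{\pm1}$. Replacing $v$ by $C_{k+1}v$ if necessary, we may assume that both are $x$. With $c=C_kC_{k+1}$, relation \eqref{TX} gives
\begin{equation}\label{step1}
(x-X_k)T_kv=\epsilon x(1-c)v.
\end{equation}
Since $X_k$ is diagonalizable on $M_\mr$, the left side has no component in the $x$-eigenspace of $X_k$. As $cv$ has eigenvalue $x^{-1}$, the corresponding component of $(1-c)v$ is $v$ if $x\ne x^{-1}$, and $(1-c)v$ if $x=x^{-1}$. Neither is zero, because $(1+c)(1-c)=2$. This is a contradiction.

\smallskip
\emph{Step 2: $\Theta_kW=0$, and $\ell_+\ell_-\in J$.}
By \eqref{theta} and $({\rm II}_{k-1})$,
\[
\Theta_kW=h(X_k)\Theta_kM_\mt\subseteq h(X_k)M_\mr\subseteq M_\mt .
\]
Also $(Y_{k+1}-\tq_B)\Theta_kW=\Theta_k(Y_k-\tq_B)W=0$. So $\Theta_kW=0$ by Step 1. Finally, $\Theta_k^2$ acts on $W$ as $-\ell_+\ell_-$, by \eqref{theta} and \eqref{factor}.

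\smallskip
\emph{Step 3: $p_\pm\ell_\mp\in J$ for both signs.}
We go through the cases of Lemma \ref{corner}. In case (a), $p_\pm=\ell_\pm$ and Step 2 applies. In case (d), $\ell_-=Y_{k+1}-\tq_B$, so $\ell_+\in J$ by Steps 1 and 2.

In cases (b) and (c), choose $\mr$ with $k-1$ in $R^\pm$. Then $s_{k-1}\mt$ is not standard, so $\Theta_{k-1}W=0$ by Lemma \ref{move}. Thus the left side of \eqref{three} kills $W$. On $W$ we have $Y_{k-1}=\tq_B^\pm$ and $(q^2+q^{-2})Y_k=\tq_B^++\tq_B^-$. Hence $D_{k-1,k+1}\ell_\mp W=0$.

The space $\ell_\mp W$ is spanned by eigenvectors of $X_{k-1}$. If $v$ is one of them, with eigenvalue $x$, then $D_{k-1,k+1}v=0$ reads
\begin{equation}\label{step3}
(X-x^{-1})v=C_{k-1}C_{k+1}(X-x)v.
\end{equation}
In case (b) we have $x\ne x^{-1}$, so the two sides lie in different eigenspaces of $X_{k-1}$. Both vanish, and so $v=0$. In case (c) we have $x=x^{-1}=Q_l$. Since $1-C_{k-1}C_{k+1}$ is invertible, $p_-v=(X-x)v=0$. This completes Step 3.

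\smallskip
If (a) holds for one of the signs, then Step 3 for the other sign says that $p_+p_-\in J$. Otherwise (b) holds for the sign $+$, so $p_+=1$. Then $J$ contains $\ell_-$ and $p_-\ell_+$, and hence contains $p_-(\ell_+-\ell_-)=(\tq_B^--\tq_B^+)p_-$. Here $\tq_B^+$ is the value of the removable box $R^+$ of $\umu$, while $\tq_B^-$ is the value of the removable box $R^-$ or of the addable box $B$. They differ by Lemma \ref{sep}(1). So again $p_+p_-\in J$.
\end{proof}

\section{Primitive idempotents and seminormal bases of $\Hf$}\label{main}

\subsection{Idempotents}
Let $\la\in\Pn$ have $t$ diagonal boxes $\Delta_1,\dots,\Delta_t$, listed in the order of their entries in $\mt^\la$. Thus $d_\la\equiv t\pmod2$. For $\mt\in\Std(\la)$ put $i_p(\mt)=\mt(\Delta_p)$, and define
\begin{gather*}
\mathcal D_\mt=\{i_p(\mt)\mid 1\le p\le t\},\qquad
\mathcal{OD}_\mt=\{i_p(\mt)\mid p\text{ odd}\},\\
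\gamma_\mt=\prod_{p=1}^{\lfloor t/2\rfloor}\frac{1+\sqrt{-1}\,C_{i_{2p-1}(\mt)}C_{i_{2p}(\mt)}}2 .
\end{gather*}
The factors of $\gamma_\mt$ are commuting idempotents.

\begin{defn}
$\Tri(\la)$ is the set of triples $\rT=(\mt,\alpha,\beta)$ with $\mt\in\Std(\la)$ and $\alpha,\beta\in\Z_2^n$ supported on $\mathcal{OD}_\mt$ and $[n]\setminus\mathcal D_\mt$ respectively. We write $C_\rT=C^\beta C^\alpha$.

If $d_\la=0$, put $\Tri_{\bar0}(\la)=\Tri(\la)$, $\rT_{\bar0}=\rT$, $\sigma_\rT=1$ and $z_\mt=1$. If $d_\la=1$, let $\Tri_{\bar0}(\la)$ consist of the triples with $\alpha_{i_t(\mt)}=\bar0$, and for such a triple put
\begin{equation}\label{sigma}
\rT_a=(\mt,\alpha+ae_{i_t(\mt)},\beta),\qquad \sigma_\rT=(-1)^{|\alpha|_{>i_t(\mt)}},\qquad z_\mt=C_{i_t(\mt)}.
\end{equation}
\end{defn}

In both cases, with $a$ ranging as in the introduction, the $\rT_a$ list $\Tri(\la)$ and
\begin{equation}\label{CTa}
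C_{\rT_a}=\sigma_\rT^a\,C_\rT z_\mt^a .
\end{equation}
The tableaux of triples $\rS,\rT,\rV$ are always denoted by $\ms,\mt,\mv$.

\begin{defn}
Let $\mathtt B(k)$ be the set of all $\tb_{\ms,k}^{\pm1}$, where $\ms$ is standard with $n$ boxes. For $\rT=(\mt,\alpha,\beta)\in\Tri_{\bar0}(\la)$ put
\begin{equation}\label{FT}
e_{\mt,\beta}=\prod_{k=1}^n\ \prod_{\tb\in\mathtt B(k)\setminus\{\tb_{\mt,k}^{-1}\}}\frac{X_k^{\nu_\beta(k)}-\tb}{\tb_{\mt,k}^{-1}-\tb},
\qquad F_\rT=C^\alpha\gamma_\mt(C^\alpha)^{-1}e_{\mt,\beta}.
\end{equation}
We abbreviate $E_\mt=F_{(\mt,0,0)}=\gamma_\mt e_{\mt,0}$.
\end{defn}

\begin{lem}\label{idem}
The $F_\rT$ are pairwise orthogonal even idempotents with sum $1$. Moreover,
\[
F_\rT=C_\rT E_\mt C_\rT^{-1},\qquad X_kE_\mt=\tb_{\mt,k}^{-1}E_\mt,\qquad \gamma_\mt E_\mt=E_\mt,\qquad z_\mt E_\mt=E_\mt z_\mt .
\]
If $s_i\mt$ is standard, then $\Theta_iE_\mt=E_{s_i\mt}\Theta_i$. Otherwise $\Theta_iE_\mt=0$.
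\end{lem}

\begin{proof}
By $({\rm I}_n)$, the $X_k$ are simultaneously diagonalizable on $M$, and each joint eigenvalue has the form $(\tb_{\mt,k}^{-\nu_\beta(k)})_k$. By Lemma \ref{sep}(1),(2), it determines the pair $(\mt,\beta)$. By Lagrange interpolation, $e_{\mt,\beta}$ is the projection onto the corresponding eigenspace. Since $M$ is faithful, the $e_{\mt,\beta}$ are orthogonal idempotents with sum $1$.

The element $C_k$ inverts the $k$th eigenvalue, and $\Theta_i$ exchanges the $i$th and $(i+1)$st. Hence $e_{\mt,\beta}$ commutes with $C_k$ for $k\in\mathcal D_\mt$, and $C^\beta e_{\mt,0}=e_{\mt,\beta}C^\beta$. Likewise $\Theta_ie_{\mt,0}=e_{s_i\mt,0}\Theta_i$ if $s_i\mt$ is standard. Otherwise $\Theta_ie_{\mt,0}=0$ by Lemma \ref{move}.

Conjugation by $C_{i_{2p-1}(\mt)}$ replaces the $p$th factor of $\gamma_\mt$ by its complementary idempotent and fixes the other factors. So for fixed $\mt$, the elements $C^\alpha\gamma_\mt(C^\alpha)^{-1}$ in \eqref{FT} are orthogonal idempotents with sum $1$. They commute with $C^\beta$, $z_\mt$ and $e_{\mt,\beta}$. Finally $\Theta_i\gamma_\mt=\gamma_{s_i\mt}\Theta_i$ by \eqref{theta}. All the assertions follow.
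\end{proof}

We do not yet know that $F_\rT\ne0$. This will come from Theorem \ref{units}.

\subsection{The elements $\Phi_{\ms,\mt}$}
For $\mt\in\Std(\la)$, write $x=\tb_{\mt,i}$ and $y=\tb_{\mt,i+1}$, and put
\[
\tc_\mt(i)=1-\epsilon^2\Bigl(\frac{x^{-1}y}{(x^{-1}y-1)^2}+\frac{xy}{(xy-1)^2}\Bigr)
=\frac{N(\tq_{\mt,i},\tq_{\mt,i+1})}{(\tq_{\mt,i}-\tq_{\mt,i+1})^2}.
\]
Choose a reduced expression of $d(\ms,\mt)$. In the notation of Lemma \ref{path}, define
\[
\Phi_{\ms,\mt}=\prod_{j=p,\dots,1}\Phi_{k_j}(\tb_{\mt_{j-1},k_j},\tb_{\mt_{j-1},k_j+1}),\qquad
\tc_{\ms,\mt}=\prod_{j=1}^p\sqrt{\tc_{\mt_{j-1}}(k_j)},
\]
with the factor $j=1$ on the right. By Lemma \ref{sep}(3), $\tc_{\ms,\mt}\neq0$. Put
\[
\Psi_{\ms,\mt}=\tc_{\ms,\mt}^{-1}\Phi_{\ms,\mt}E_\mt .
\]

\begin{lem}\label{psi}
Neither $\tc_{\ms,\mt}$ nor $\Psi_{\ms,\mt}$ depends on the reduced expression, and $\tc_{\ms,\mt}=\tc_{\mt,\ms}$. For $\mr,\ms,\mt\in\Std(\la)$ we have
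\[
\Psi_{\mt,\mt}=E_\mt,\qquad \Psi_{\mr,\ms}\Psi_{\ms,\mt}=\Psi_{\mr,\mt},\qquad z_\ms\Psi_{\ms,\mt}=\Psi_{\ms,\mt}z_\mt .
\]
\end{lem}

\begin{proof}
Put $\rho_{A,B}=\sqrt{N(\tq_A,\tq_B)/(\tq_A-\tq_B)^2}$, which is symmetric in $A$ and $B$. By Lemma \ref{path}, $\tc_{\ms,\mt}$ is the product of the $\rho_{A,B}$ over $\Inv(\ms,\mt)$. This proves the claims about $\tc_{\ms,\mt}$. Applying \eqref{eval} and Lemma \ref{idem} at each step of the reduced expression gives
\begin{equation}\label{psitheta}
\Theta_{d(\ms,\mt)}E_\mt=\Bigl(\prod_{(A,B)\in\Inv(\ms,\mt)}(\tq_A-\tq_B)\rho_{A,B}\Bigr)\Psi_{\ms,\mt},
\end{equation}
and the scalar is nonzero. So $\Psi_{\ms,\mt}$ is independent of the expression. By Lemma \ref{idem} and \eqref{theta}, it also satisfies $E_\ms\Psi_{\ms,\mt}=\Psi_{\ms,\mt}$ and $z_\ms\Psi_{\ms,\mt}=\Psi_{\ms,\mt}z_\mt$.

The product rule now follows from the definition whenever the lengths of $d(\mr,\ms)$ and $d(\ms,\mt)$ add. By induction on the length of $d(\mr,\ms)$, it suffices to prove it for $\mr=s_i\ms$. In that case \eqref{psitheta} and \eqref{theta} give
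\[
\Psi_{\mr,\ms}\Psi_{\ms,\mr}=\frac{\Theta_i^2E_\mr}{-N(\tq_{\mr,i},\tq_{\mr,i+1})}=E_\mr .
\]
If $d(\mr,\mt)$ is longer than $d(\ms,\mt)$, we are done already. If it is shorter, then $\Psi_{\ms,\mt}=\Psi_{\ms,\mr}\Psi_{\mr,\mt}$, and we multiply on the left by $\Psi_{\mr,\ms}$.
\end{proof}

\subsection{Actions of the generators}
The following formulas give both the spanning set of $\Hf$ and the structure of its simple modules.

\begin{lem}\label{action}
Let $u$ be a vector in an $\Hf$-module, fix $\mt\in\Std(\la)$, and put $v_\ms=\Psi_{\ms,\mt}u$ for $\ms\in\Std(\la)$. Then $\gamma_\ms v_\ms=v_\ms$. For $(\ms,\alpha,\beta)\in\Tri(\la)$ and $w=C^\beta C^\alpha v_\ms$, we have
\begin{equation}\label{Xact}
X_iw=\tb_{\ms,i}^{-\nu_\beta(i)}w,
\end{equation}
\begin{equation}\label{Cact}
C_iw=\begin{cases}
(-1)^{|\beta|_{<i}}C^{\beta+e_i}C^\alpha v_\ms&\text{if }i\notin\mathcal D_\ms,\\
(-1)^{|\beta|+|\alpha|_{<i}}C^\beta C^{\alpha+e_i}v_\ms&\text{if }i\in\mathcal{OD}_\ms,\\
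-\sqrt{-1}\,(-1)^{|\beta|+|\alpha|_{\le j}}C^\beta C^{\alpha+e_j}v_\ms&\text{if }i=i_{2p}(\ms),
\end{cases}
\end{equation}
where $j=i_{2p-1}(\ms)$ in the last case. With $x=\tb_{\ms,i}^{\nu_\beta(i)}$ and $y=\tb_{\ms,i+1}^{\nu_\beta(i+1)}$, we have
\begin{equation}\label{Tact}
\begin{split}
T_iw={}&-\frac{\epsilon}{x^{-1}y-1}\,w+\frac{\epsilon}{xy-1}\,C_iC_{i+1}w\\
&+(-1)^{\beta_i\beta_{i+1}+\alpha_i\alpha_{i+1}}\sqrt{\tc_\ms(i)}\;C^{s_i\beta}C^{s_i\alpha}v_{s_i\ms}.
\end{split}
\end{equation}
Here $C_iC_{i+1}w$ is given by applying \eqref{Cact} twice, and the last term is omitted if $s_i\ms$ is not standard. In particular, the vectors $C^\beta C^\alpha v_\ms$ span a submodule.
\end{lem}

\begin{proof}
Since $v_\ms=E_\ms v_\ms$, Lemma \ref{idem} gives $\gamma_\ms v_\ms=v_\ms$ and \eqref{Xact}; recall that $\tb_{\ms,i}=\pm1$ for $i\in\mathcal D_\ms$. The first two cases of \eqref{Cact} are the Clifford relations. In the third, $\gamma_\ms v_\ms=v_\ms$ gives $C_iv_\ms=-\sqrt{-1}\,C_jv_\ms$. Move $C_i$ to the right, substitute, and move $C_j$ into place.

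By \eqref{eval} and \eqref{theta},
\[
(\tq_{\ms,i}-\tq_{\ms,i+1})\Phi_i(x,y)w=\Theta_iw=(-1)^{\beta_i\beta_{i+1}+\alpha_i\alpha_{i+1}}C^{s_i\beta}C^{s_i\alpha}\Theta_iv_\ms .
\]
If $s_i\ms$ is standard, then $\Theta_iv_\ms=(\tq_{\ms,i}-\tq_{\ms,i+1})\sqrt{\tc_\ms(i)}\,v_{s_i\ms}$ by \eqref{psitheta} and Lemma \ref{psi}. Otherwise $\Theta_iv_\ms=0$. Solving for $T_iw$ gives \eqref{Tact}.
\end{proof}

\begin{rem}
In \cite{LS1} the vector $C_iC_{i+1}w$ is expanded case by case under the name $R(i,\beta,\alpha,\ms)$. In the arXiv text, the expansion for $i\in\mathcal D_\ms$, $i+1\notin\mathcal D_\ms$ lacks a factor $-1$, as one sees for $\alpha=\beta=0$. Relation \eqref{TX} is also printed there with $1+C_iC_{i+1}$. Neither slip affects Theorems \ref{main2} and \ref{main3}.
\end{rem}

\subsection{Matrix units}
For $\rS,\rT\in\Tri_{\bar0}(\la)$ define
\[
E^a_{\rS,\rT}=C_\rS\,\Psi_{\ms,\mt}\,z_\mt^a\,C_\rT^{-1}.
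\]
This element is homogeneous, of parity $a$ plus the parities of $C_\rS$ and $C_\rT$.

\begin{thm}\label{units}
The elements $E^a_{\rS,\rT}$, for $\la\in\Pn$ and $\rS,\rT\in\Tri_{\bar0}(\la)$, form a basis of $\Hf$. They satisfy
\begin{equation}\label{mult}
E^{\bar0}_{\rT,\rT}=F_\rT,\qquad E^a_{\rS,\rT}E^b_{\rU,\rV}=\delta_{\rT,\rU}E^{a+b}_{\rS,\rV}.
\end{equation}
\end{thm}

\begin{proof}
Lemmas \ref{idem} and \ref{psi} give $E^{\bar0}_{\rT,\rT}=F_\rT$ and $E^a_{\rS,\rT}\in F_\rS\Hf F_\rT$. So the product in \eqref{mult} is zero if $\rT\ne\rU$. If $\rT=\rU$, it equals $C_\rS\Psi_{\ms,\mt}z_\mt^a\Psi_{\mt,\mv}z_\mv^bC_\rV^{-1}=E^{a+b}_{\rS,\rV}$.

Fix $\rT$, and apply Lemma \ref{action} to $u=C_\rT^{-1}\in M$. By \eqref{CTa}, $C_{\rS_a}v_\ms=\sigma_\rS^aE^a_{\rS,\rT}$. So these elements span a left ideal containing $F_\rT$, which must be $\Hf F_\rT$. As $\sum_\rT F_\rT=1$, the $E^a_{\rS,\rT}$ span $\Hf$.

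It remains to count them. The number of shape $\la$ is
\[
|\Tri(\la)|\,|\Tri_{\bar0}(\la)|=2^{2n-t}|\Std(\la)|^2,
\]
where $t$ is the number of diagonal boxes of $\la$. We use the classical identities
\[
\sum_{\lambda\vdash k}|\Std(\lambda)|^2=k!,\qquad
\sum_{\lambda\vdash k\text{ strict}}2^{k-\ell(\lambda)}|\Std(\lambda)|^2=k!,
\]
where the second counts shifted tableaux and $\ell(\lambda)$ is the number of parts \cite{Sch,Sa}. Put $r_l=2$ for ordinary components and $r_l=1$ for strict ones, so that $\sum_lr_l=r$. Grouping the shapes by the sizes $n_l$ of their components, we obtain
\begin{equation}\label{count}
\sum_{\la}2^{2n-t}|\Std(\la)|^2
=2^n\sum_{\sum n_l=n}\Bigl(\frac{n!}{\prod_ln_l!}\Bigr)^2\prod_lr_l^{n_l}n_l!
=2^nr^nn!.
\end{equation}
By \eqref{dim}, the spanning set is a basis.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
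By Theorem \ref{units}, $F_\rT\ne0$ and the even part of $F_\rT\Hf F_\rT$ is $\K F_\rT$. With Lemma \ref{idem}, this proves (a).

The space $B_\la$ is spanned by the $E^a_{\rS,\rT}$ of shape $\la$. By \eqref{mult} it is a two-sided ideal, isomorphic as an algebra to a full matrix algebra over $\K$ if $d_\la=0$, and over $\K[z]/(z^2-1)$ if $d_\la=1$. So $\Hf=\bigoplus_\la B_\la$ is semisimple.

If $h\in B_\la$ is nonzero and homogeneous, then some $F_\rS hF_\rT$ is a nonzero multiple of a single $E^a_{\rS,\rT}$. By \eqref{mult}, this element generates $B_\la$ as a two-sided ideal and $\Hf F_\rT$ as a left ideal. Hence $B_\la$ is a simple superalgebra, and each $\Hf F_\rT$ is a simple supermodule. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mt=\mt^\la$. By Theorem \ref{units} and \eqref{CTa}, the simple supermodule $\Hf E_\mt$ has the basis $\{C_\rS\Psi_{\ms,\mt}\mid\rS\in\Tri(\la)\}$.

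Any simple supermodule $D$ belongs to one block $B_\la$. Since $E_\mt$ generates $B_\la$, there is a nonzero homogeneous $u\in E_\mt D$. The map $\Hf E_\mt\to D$, $h\mapsto hu$, is bijective because both modules are simple. So each block has exactly one simple supermodule $\mathbb D(\la)$, up to isomorphism and parity shift. It has the basis $C^\beta C^\alpha v_\ms$ with $v_\ms=\Psi_{\ms,\mt}u$, and Lemma \ref{action} gives the action.
\end{proof}

By \eqref{Xact}, the basis vectors with a given $\ms$ span the joint eigenspace of $Y_1,\dots,Y_n$ with eigenvalue $\tq(\ms)$. These eigenvalues determine $\la$. So $\mathbb D(\la)$ is the module of that name in \cite{SW,LS1}, and the eigenspaces are the summands from which it is built there.

\begin{defn}
For $\mw\in\Std(\la)$ and $\rS,\rT\in\Tri_{\bar0}(\la)$, the \emph{seminormal basis elements} are
\begin{align}
f^\mw_{\rS,\rT_a}&=\sigma_\rS\sigma_\rT^a\,F_\rS C_\rS\,\Phi_{\ms,\mw}\Phi_{\mw,\mt}\,C_{\rT_a}^{-1}F_\rT,\label{fw}\\
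f_{\rS,\rT_a}&=\sigma_\rS\sigma_\rT^a\,F_\rS C_\rS\,\Phi_{\ms,\mt}\,C_{\rT_a}^{-1}F_\rT.\label{f}
\end{align}
\end{defn}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{CTa} and Lemma \ref{idem},
\[
\sigma_\rT^aC_{\rT_a}^{-1}F_\rT=E_\mt z_\mt^aC_\rT^{-1},\qquad F_\rS C_\rS=C_\rS E_\ms .
\]
By Lemma \ref{psi}, $\Phi_{\ms,\mw}\Phi_{\mw,\mt}E_\mt=\tc_{\ms,\mw}\tc_{\mw,\mt}\Psi_{\ms,\mt}$. Therefore
\[
f^\mw_{\rS,\rT_a}=\sigma_\rS\,\tc_{\ms,\mw}\tc_{\mw,\mt}\,E^a_{\rS,\rT},\qquad
f_{\rS,\rT_a}=\sigma_\rS\,\tc_{\ms,\mt}\,E^a_{\rS,\rT}.
\]
The scalars are nonzero, so both families are bases of $B_\la$, and they are related as stated. Finally, \eqref{mult} and $\tc_{\mw,\mt}=\tc_{\mt,\mw}$ give
\begin{align*}
f^\mw_{\rS,\rT_a}f^\mw_{\rU,\rV_b}
&=\delta_{\rT,\rU}\,\sigma_\rS\sigma_\rT\,\tc_{\ms,\mw}(\tc_{\mt,\mw})^2\tc_{\mw,\mv}\,E^{a+b}_{\rS,\rV}\\
&=\delta_{\rT,\rU}\,\sigma_\rT(\tc_{\mt,\mw})^2f^\mw_{\rS,\rV_{a+b}}.\qedhere
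\end{align*}
\end{proof}

\section{Primitive idempotents and seminormal bases of $\Hg$}\label{degenerate}

The affine Sergeev algebra is generated by $\mathfrak S_n$, commuting even elements $x_1,\dots,x_n$ and Clifford generators $c_1,\dots,c_n$. The relations are
\begin{gather*}
s_ic_j=c_{s_i(j)}s_i,\qquad x_ic_j=(-1)^{\delta_{ij}}c_jx_i,\\
s_ix_i=x_{i+1}s_i-1-c_ic_{i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\end{gather*}
Now let $\tq(u)=u(u+1)$, $\uQ\in\K^m$, $Q_0=0$ and $\res(i,j,l)=Q_l+j-i$. Let $g(x)$ be $\prod_{l=1}^m(x^2-\tq(Q_l))$ if $\bullet=\mathsf0$, and $x$ times this product if $\bullet=\mathsf s$. The quotient $\Hg$ by $g(x_1)$ has dimension $2^n(\deg g)^nn!$ \cite[\S3-e]{BK}.

Replace $T_i,X_i,C_i$ by $s_i,x_i,c_i$, and inversion of eigenvalues by negation. Put $\mathtt u_{\mt,k}=\sqrt{\tq_{\mt,k}}$; this replaces $\tb_{\mt,k}^{-1}$ in \eqref{FT}, and $\nu_\beta(k)x_k$ replaces $X_k^{\nu_\beta(k)}$. Use
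\begin{gather*}
Y_i=x_i^2,\qquad D_{i,j}=x_i+x_j+c_ic_j(x_i-x_j),\qquad \Theta_i=s_i(Y_i-Y_{i+1})+D_{i,i+1},\\
N(y,z)=(y-z)^2-2(y+z),\qquad \tq_A^\pm=\tq(\res A\pm1),\\
\phi_i(x,y)=s_i+\frac1{x-y}+\frac{c_ic_{i+1}}{x+y}.
\end{gather*}
Take $p_A=x$ for diagonal $A$ and $p_A=x^2-\tq_A$ otherwise. Define $\tc_\mt(i)$ by its expression in terms of $N$, and build $\Phi_{\ms,\mt}$ from the factors $\phi_i(\mathtt u_{\mt,i},\mathtt u_{\mt,i+1})$.

\begin{thm}
Assume \eqref{S} for these residues. Then Theorems \ref{main1}--\ref{main3} hold for $\Hg$, with every $\sigma_\rT$ equal to $1$. Formula \eqref{Xact} becomes $x_iw=\nu_\beta(i)\mathtt u_{\ms,i}w$. The first line of \eqref{Tact} becomes $-(x-y)^{-1}w-(x+y)^{-1}c_ic_{i+1}w$, where $x,y$ are the eigenvalues of $x_i,x_{i+1}$ on $w$.
\end{thm}

\begin{proof}
The braid relations and \eqref{theta} hold by \cite{Na}. The roots of $N(\tq_A,z)$ are again $\tq_A^\pm$, and their sum is now $2\tq_A+2$. The preceding proofs apply with the following changes.
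\begin{itemize}
\item Equation \eqref{eval} becomes $\Theta_iw=(x^2-y^2)\phi_i(x,y)w$, for $w$ with eigenvalues $x,y$.
\item The right side of \eqref{three} becomes $D_{k-1,k+1}(Y_{k-1}+Y_{k+1}-2Y_k-2)$.
\item In Lemma \ref{sep}(2), $N(y,y)=-4y$ and the conclusion is $\tq_A\ne0$.
\item Equation \eqref{step1} becomes $(x-x_k)s_kv=(1-c_kc_{k+1})v$.
\item Equation \eqref{step3} becomes $(x_{k+1}+x)v=c_{k-1}c_{k+1}(x_{k+1}-x)v$.
\end{itemize}
There is at most one strict component, so $i_t(\mt)$ is the largest element of $\mathcal D_\mt$, and $\sigma_\rT=1$.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Symbol&Description&Section\\
\hline
$Y_i$, $D_{i,j}$, $\Theta_i$, $N$&Intertwining elements and their ingredients&2.3\\
$\tq_A$, $\tq_A^\pm$, $p_A$, $g_\la$&Values and polynomials attached to boxes&2.4\\
$M_\mt$&Joint eigenspace in the regular module&3\\
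$\Tri(\la)$, $C_\rT$, $\sigma_\rT$, $z_\mt$&Triples and their Clifford data&4.1\\
$F_\rT$, $E_\mt$&Primitive idempotents&4.1\\
$\Phi_{\ms,\mt}$, $\tc_{\ms,\mt}$, $\Psi_{\ms,\mt}$&Products of intertwining elements&4.2\\
$E^a_{\rS,\rT}$&Matrix units&4.4\\
\hline
\end{tabular}
\end{center}

\end{document}
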